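\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{TA1}{Theorem A1}
\newtheorem*{TA2}{Theorem A2}
\newtheorem*{TA3}{Theorem A3}
\numberwithin{equation}{section}

\begin{document}
\title[Propagation of regularity]{On the propagation of regularity for quasilinear equations of KdV type: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linares, Ponce and Smith on the propagation of one-sided regularity for quasilinear equations of KdV type. It uses one explicit cut-off and an energy estimate at the highest order only. The resulting bound is linear in the highest order energy of the datum.
\end{abstract}

\maketitle

\section{Introduction}

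This note is concerned with a one-sided regularity property of the initial value problem (IVP) for quasilinear equations of Korteweg-de Vries (KdV) type. Our purpose is to obtain it directly at the desired order, without passing through energy estimates for the intermediate derivatives.

The property was discovered by Isaza, Linares and Ponce for the generalized KdV equation.

\begin{TA1}[\cite{ILP}]
Let $k,l\in\Z^+$, and let $u$ be the local solution on $[0,T]$ of $\p_tu+\p_x^3u+u^k\p_xu=0$ with datum $u_0\in H^s(\R)$, $s>3/4$. If $\p_x^lu_0\in L^2((x_0,\infty))$, then for all $\epsilon,v>0$
\[
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^\infty(\p_x^lu)^2(x,t)\,dx<\infty.
\]
\end{TA1}

Thus, regularity present on one right half-line at time zero is present on all of them at later times. For fractional orders see \cite{KLPV}, and for a recent extension to other dispersion relations see \cite{GR}.

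Linares, Ponce and Smith \cite{LPS} found the same behavior in the quasilinear IVP
\begin{equation}\label{ivp}
\begin{cases}
\p_tu+a(u,\p_xu,\p_x^2u)\,\p_x^3u+b(u,\p_xu,\p_x^2u)=0,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
We write $a_i,b_i$ for the partial derivatives of $a,b$ with respect to the argument occupied by $\p_x^iu$. The hypotheses of \cite{LPS} amount to
\begin{enumerate}
\item[(H1)] $a,b\in C^\infty(\R^3)$ and $b(0)=0$,
\item[(H2)] $a>0$ and $b_2\le0$ on $\R^3$.
\end{enumerate}
The condition $b(0)=0$ is implicit there, since otherwise no solution can decay as $|x|\to\infty$. We denote by $\|\cdot\|_{s,2}$ and $\|\cdot\|_{k,\infty}$ the norms of $H^s(\R)$ and $W^{k,\infty}(\R)$.

The underlying local theory is that of Craig, Kappeler and Strauss. We need the following part of it, in the form recorded in \cite[Theorem A3]{LPS}.

\begin{TA2}[\cite{CKS}]
Assume {\rm(H1)--(H2)}. For each $N>0$ there is $T_0(N)>0$ with the following property. If $m\ge7$ is an integer, $u_0\in H^m(\R)$ and $\|u_0\|_{7,2}\le N$, then \eqref{ivp} has a unique solution in $L^\infty([0,T_0]:H^m(\R))$.
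\end{TA2}

The result we shall reprove is the main theorem of \cite{LPS}.

\begin{TA3}[{\cite[Theorem 1.2]{LPS}}]
Assume {\rm(H1)--(H2)} and let $n>m\ge7$ be integers. Let $u$ be the local solution of \eqref{ivp} on $[0,T]$, $T=T(\|u_0\|_{7,2})$, with datum $u_0\in H^m(\R)$. Suppose that $\p_x^ju_0\in L^2((x_0,\infty))$ for $m<j\le n$. Then, for all $\epsilon,v,R>0$,
\begin{equation}\label{lps1}
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^\infty(\p_x^ju)^2\,dx\le c,\qquad m<j\le n,
\end{equation}
and
\begin{equation}\label{lps2}
\int_0^T\int_{x_0+\epsilon-vt}^{x_0+R+vt}(\p_x^{n+1}u)^2\,dx\,dt\le c.
\end{equation}
The constants depend on $u_0$ only through $\|u_0\|_{m,2}$ and the norms $\|\p_x^ju_0\|_{L^2((x_0,\infty))}$, $m<j\le n$. They also depend on $\epsilon$, $v$ and, in \eqref{lps2}, on $R$.
\end{TA3}

The proof in \cite{LPS} follows the scheme of \cite{ILP} and gains one derivative at a time. At each order the errors are controlled by the local smoothing effect of the preceding order, on a larger region. This calls for a two-parameter family of cut-offs and for a first smoothing estimate taken from \cite{CKS}. The computations are justified by a continuous dependence theorem, proved by parabolic regularization. The argument is written for the model $\p_tu+(1+(\p_x^2u)^2)\p_x^3u=0$, and the nonlinear terms of the general inductive step are referred to \cite{ILP}. We know of no other proof of Theorem A3.

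We shall treat the general equation with the single cut-off
\begin{equation}\label{chi}
\chi_n(x)=
\begin{cases}
(1-e^{-x})^{2n+3},&x>0,\\
0,&x\le0.
\end{cases}
\end{equation}
Theorem A3 is an immediate consequence of the following estimate.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H2)}. Let $T>0$ and let $u$ be a solution of \eqref{ivp} with $\|u\|_{L^\infty([0,T]:H^7)}\le M$. Let $n\ge7$ be an integer and $x_0,v\in\R$. If $\p_x^nu_0\in L^2_{\rm loc}((x_0,\infty))$ and
\[
A=\int(\p_x^nu_0)^2\,\chi_n(x-x_0)\,dx<\infty,
\]
then, with $c=c(n;v;T;M)$,
\begin{equation}\label{est}
\begin{split}
&\sup_{0\le t\le T}\int(\p_x^nu)^2\,\chi_n(x-x_0+vt)\,dx\\
&\qquad+\int_0^T\!\!\int(\p_x^{n+1}u)^2\,\chi_n'(x-x_0+vt)\,dx\,dt\le c\,(1+A).
\end{split}
\end{equation}
Moreover, for each $N>0$ there are $\tau(N),K(N)>0$ such that $\|u_0\|_{7,2}\le N$ implies $\|u(t)\|_{7,2}\le K(N)$ for $0\le t\le\min\{\tau(N),T\}$.
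\end{theorem}

\noindent\underline{\bf Remarks.}
\begin{enumerate}
\item Two observations replace the inductive scheme. First, an increasing weight is an average of indicator functions of half-lines. The standard product inequality on a half-line therefore controls all the nonlinear terms at once. Second, $\chi_n$ vanishes to such a high order that the errors caused by its derivatives interpolate between $\|u\|_2$ and the smoothing term of the \emph{same} energy estimate.

\item The other tools are known. The multiplier method is Kato's \cite{Kato}, and the idea of correcting the weight by a gauge which depends on the solution comes from \cite{CKS}. To bound the gauge we split its logarithmic derivative into an exact derivative and a quadratic part, and we estimate it by a lower norm of $u$. Both devices appear in the work of Akhunov, Ambrose and Wright \cite{AAW}, and Section 2 is a localized version of their linear estimate. Interpolation against high powers of a cut-off is customary for higher order parabolic equations; see for instance \cite{KS}.

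\item Theorem A2 serves only to produce smooth solutions from smooth data. No smoothing effect or continuous dependence result is assumed.

\item If $a$ and $b$ also depend smoothly on $t$, the only change in the estimates is the presence of further bounded terms in the time derivative of the gauge.
\end{enumerate}

Section 2 contains the energy inequality for a linear equation. In Section 3 we apply it to prove Theorem \ref{main} and deduce Theorem A3.

\section{The linear equation}

Let $w\in C^1([0,T]:H^3(\R))$ solve
\begin{equation}\label{lin}
\p_tw+\alpha\,\p_x^3w+p\,\p_x^2w+q\,\p_xw=f.
\end{equation}
We assume that
\begin{equation}\label{struct}
\alpha=\alpha(V)>0,\qquad p=\alpha(V)\,H(V)\cdot\p_xV+\beta(V),\qquad\beta\le0,
\end{equation}
where $\alpha,\beta:\R^d\to\R$ and $H:\R^d\to\R^d$ are smooth, and $V\in C^1([0,T]:H^1(\R;\R^d))$. In this section $c$ depends only on $\alpha,\beta,H$ and on a bound, at the time considered, for
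\begin{equation}\label{size}
\|V(t)\|_{4,2}+\|\p_tV(t)\|_{1,2}+\|q(t)\|_{1,\infty}.
\end{equation}

Define the gauge $g=\alpha^{-1}e^{2\phi/3}$, where
\[
\phi=H(0)\cdot V+\int_{-\infty}^x\big(H(V)-H(0)\big)\cdot\p_xV\,dx'.
\]
Then $\p_x\phi=H(V)\cdot\p_xV=(p-\beta)/\alpha$. Since $|H(V)-H(0)|\le c|V|$, the Cauchy--Schwarz inequality bounds $\phi$ in terms of $\|V\|_{1,2}$. After differentiation under the integral sign, it bounds $\p_t\phi$ in terms of $\|V\|_{1,2}$ and $\|\p_tV\|_{1,2}$. Together with Sobolev embedding this gives
\begin{equation}\label{gauge}
\|1/g\|_\infty+\|\p_tg\|_\infty+\|g\|_{3,\infty}+\|\alpha\|_{3,\infty}+\|p\|_{2,\infty}\le c.
\end{equation}
We note that the bounds for $\|g\|_\infty$ and $\|1/g\|_\infty$ involve only $\|V\|_{1,2}$.

Let $\chi\in C^3(\R)$ be nonnegative, nondecreasing, and bounded together with its first three derivatives. Put $\psi=\chi g$. Multiplying \eqref{lin} by $2\psi w$ and integrating by parts, we find
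\begin{equation*}
\begin{split}
&\frac{d}{dt}\int\psi w^2+\int\big\{3\p_x(\alpha\psi)-2p\psi\big\}(\p_xw)^2\\
&\quad=\int\big\{\p_t\psi+\p_x^3(\alpha\psi)-\p_x^2(p\psi)+\p_x(q\psi)\big\}w^2+2\int\psi fw.
\end{split}
\end{equation*}
As $\alpha\psi=\chi e^{2\phi/3}$, the first expression in braces equals
\[
3e^{2\phi/3}\chi'-2\beta\psi\ge\chi'/c.
\]
By \eqref{gauge}, the second is a combination of $\chi,\chi',\chi'',\chi'''$ with bounded coefficients. Hence
\begin{equation}\label{energy}
\frac{d}{dt}\int\chi gw^2+\frac1c\int\chi'(\p_xw)^2\le c\int\chi\,(w^2+f^2)+c\sum_{j=1}^3\int|\chi^{(j)}|\,w^2.
\end{equation}

\section{Quasilinear KdV type equations}

We shall use two classical inequalities. Let $I$ be $\R$ or a half-line $(s,\infty)$. For integers $j,r\ge1$ and $i_1,\dots,i_j\ge0$ with $i_1+\dots+i_j\le r$,
\begin{equation}\label{moser}
\begin{split}
\|\p_x^{i_1}y\cdots\p_x^{i_j}y\|_{L^2(I)}&\le c\,\|y\|_{L^\infty(I)}^{j-1}\|y\|_{H^r(I)},\\
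\|y\|_{H^r(I)}&\le c\,\big(\|y\|_{L^2(I)}+\|\p_x^ry\|_{L^2(I)}\big),
\end{split}
\end{equation}
for all $y\in H^r(I)$. These follow from the H\"older and Gagliardo--Nirenberg inequalities; see \cite{N,Mo}. By translation invariance, $c$ does not depend on $s$.

\vspace{3mm}
\noindent\underline{\bf Proof of Theorem \ref{main}.}
\vspace{3mm}

The function $u(x+x_0-vt,t)$ solves \eqref{ivp} with $b$ replaced by $b+v\,\p_xu$. This change preserves (H1)--(H2), so we may take $x_0=v=0$. Write
\[
V=(u,\p_xu,\p_x^2u),\qquad U=(V,\p_x^3u),\qquad F(U)=a(V)\p_x^3u+b(V),
\]
so that the equation reads $\p_tu+F(U)=0$. By Sobolev embedding and the equation,
\begin{equation}\label{low}
\|u(t)\|_{6,\infty}+\|\p_tu(t)\|_{4,2}\le c(\|u(t)\|_{7,2}).
\end{equation}
In particular $u\in C([0,T]:H^6)\cap C^1([0,T]:H^3)$, and $\|u(t)\|_{7,2}\le M$ for every $t\in[0,T]$.

\vspace{3mm}
\noindent\underline{\bf A priori estimate.}
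\vspace{2mm}

In Steps 1--3 we assume that $u\in C^1([0,T]:H^\infty(\R))$. The constants depend only on $a,b,n$ and on a bound for $\|u(t)\|_{7,2}$ at the time considered.

\vspace{2mm}
\noindent\underline{\bf Step 1.} The equation for $w=\p_x^nu$.

By the chain rule, $\p_x^nF(U)$ is a finite sum of terms
\begin{equation}\label{terms}
G(U)\,\p_x^{l_1}u\cdots\p_x^{l_k}u,\qquad k\ge1,\qquad\sum_{\nu=1}^k(l_\nu-3)_+\le n,
\end{equation}
with $G$ smooth. The terms with a factor of order greater than $n$ all come from
\[
\sum_{j=0}^2\binom nj\,\p_x^j\big(\nabla F(U)\big)\cdot\p_x^{n-j}U.
\]
Therefore $w$ solves \eqref{lin} with $\alpha=a(V)$ and
\[
p=F_2+n\,\p_xF_3,\qquad q=F_1+n\,\p_xF_2+\binom n2\p_x^2F_3,
\]
where $F_i$ is the derivative of $F$ with respect to $\p_x^iu$, evaluated at $U$. The right-hand side $f$ is a sum of terms \eqref{terms} in which every $l_\nu\le n$.

Since $F_3=a$ and $F_2=a_2\,\p_x^3u+b_2$, condition \eqref{struct} holds with
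\[
H=\frac1a\big(na_0,\;na_1,\;(n+1)a_2\big),\qquad\beta=b_2.
\]
The coefficient $q$ involves at most four derivatives of $u$, so \eqref{low} controls \eqref{size}. Thus \eqref{energy} applies.

\vspace{2mm}
\noindent\underline{\bf Step 2.} The nonlinear terms.

We claim that, for $I=\R$ and for every $I=(s,\infty)$,
\begin{equation}\label{tame}
\int_If^2\,dx\le c\Big(1+\int_Iw^2\,dx\Big).
\end{equation}
Consider one of the terms \eqref{terms} in $f$. By \eqref{low}, $G(U)$ and the factors of order at most $6$ are bounded. If there is no other factor, we put one of these in $L^2(\R)$ and are done. Otherwise, let $j\ge1$ be the number of factors of order greater than $6$. Then
\[
\sum_{l_\nu>6}(l_\nu-6)\le n-6.
\]
Indeed, for $j=1$ this says that $l_\nu\le n$, while for $j\ge2$ the sum is at most $n-3j$ by \eqref{terms}. Now \eqref{moser}, with $y=\p_x^6u$ and $r=n-6$, gives \eqref{tame}.

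Let $\chi=\chi_n$. Take $I=(s,\infty)$ in \eqref{tame}, multiply by $\chi'(s)\ge0$ and integrate in $s$. By Fubini's theorem,
\begin{equation}\label{wtame}
\int\chi f^2\,dx\le c\Big(1+\int\chi w^2\,dx\Big).
\end{equation}

\vspace{2mm}
\noindent\underline{\bf Step 3.} The derivatives of the cut-off.

For $x>0$ let $\eta=1-e^{-x}$, and set
\[
J_l=\int_0^\infty\eta^{2l}\eta'\,(\p_x^lu)^2\,dx,\qquad E=\int\chi gw^2\,dx.
\]
We have $\chi=\eta^{2n+3}$, $0<\eta,\eta'<1$ and $\eta''=-\eta'$. Hence
\[
\chi'=(2n+3)\eta^{2n+2}\eta',\qquad|\chi^{(j)}|\le c\,\eta^{2n}\eta',\quad j=1,2,3,
\]
and \eqref{energy}, \eqref{wtame} yield
\begin{equation}\label{almost}
E'+c^{-1}J_{n+1}\le c\,(1+E+J_n).
\end{equation}

To absorb $J_n$ we use the following inequality, which does not involve the equation: for all $l\ge0$ and $\theta>0$,
\begin{equation}\label{interp}
J_l\le\theta J_{l+1}+c_{l,\theta}\,J_0.
\end{equation}
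This is trivial for $l=0$. For $l\ge1$ we integrate by parts once. There is no boundary term, because $\eta(0)=0$. Since $|(\eta^{2l}\eta')'|\le2l\,\eta^{2l-1}\eta'$, the Cauchy--Schwarz inequality gives
\[
J_l\le J_{l-1}^{1/2}\big(J_{l+1}^{1/2}+2l\,J_l^{1/2}\big),
\]
and so
\[
J_l\le\tfrac\theta2J_{l+1}+(2\theta^{-1}+4l^2)\,J_{l-1}.
\]
By the case $l-1$ of \eqref{interp}, the last term is at most $\frac12J_l+cJ_0$. This proves \eqref{interp}.

Since $J_0\le\|u\|_2^2$, inserting \eqref{interp} in \eqref{almost} with $\theta$ small gives
\[
E'+c^{-1}J_{n+1}\le c\,(1+E).
\]
Gronwall's inequality and \eqref{gauge} now prove \eqref{est} for smooth solutions.

\vspace{3mm}
\noindent\underline{\bf Uniform bound for smooth solutions.}
\vspace{2mm}

Let $u_0\in H^\infty(\R)$ with $\|u_0\|_{7,2}\le N$. By Theorem A2 and the equation, the solution lies in $C^1([0,T_0(N)]:H^\infty(\R))$. Take $n=7$ in Step 1 and put
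\[
Y=\|u\|_{3,2}^2+\int g\,(\p_x^7u)^2\,dx.
\]
There is an increasing function $\Gamma>0$, depending only on $a$ and $b$, such that
\[
Y\le\Gamma(\|u\|_{7,2}),\qquad\|u\|_{7,2}\le\Gamma(Y),\qquad Y'\le\Gamma(\|u\|_{7,2}).
\]
The first two inequalities hold because $g$ and $1/g$ are bounded in terms of $\|u\|_{3,2}$. The third follows from \eqref{low}, \eqref{energy} with $\chi\equiv1$, and \eqref{tame} with $I=\R$.

Let $K=\Gamma(\Gamma(N)+1)$. As long as $Y\le\Gamma(N)+1$ we have $\|u\|_{7,2}\le K$ and $Y'\le\Gamma(K)$. By continuity,
\begin{equation}\label{unif}
\|u(t)\|_{7,2}\le K\quad\text{for}\quad0\le t\le\tau(N):=\min\{T_0(N),1/\Gamma(K)\}.
\end{equation}

\vspace{3mm}
\noindent\underline{\bf Convergence as $\delta\downarrow0$.}
\vspace{2mm}

We return to the solution $u$ in the statement. Let $N\ge\|u_0\|_{7,2}$ and $T_1=\min\{\tau(N),T\}$. Fix $\rho\in C_0^\infty((0,1))$ with $\rho\ge0$ and $\int\rho=1$, and define
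\[
u_0^\delta(x)=\int\rho(y)\,u_0(x+\delta y)\,dy,\qquad\delta>0.
\]
Then $u_0^\delta\in H^\infty(\R)$, $\|u_0^\delta\|_{7,2}\le N$, and $u_0^\delta\to u_0$ in $L^2(\R)$. Jensen's inequality and $\chi_n(x)\le\chi_n(x+\delta y)$ give
\[
\int(\p_x^nu_0^\delta)^2\chi_n\,dx\le A.
\]
Thus the corresponding smooth solutions $u^\delta$ satisfy \eqref{unif} and \eqref{est} on $[0,T_1]$, uniformly in $\delta$.

Let $V^\delta=(u^\delta,\p_xu^\delta,\p_x^2u^\delta)$, and let $\bar a_i,\bar b_i$ be the averages of $a_i,b_i$ over the segment joining $V$ to $V^\delta$. The difference $w=u-u^\delta$ solves \eqref{lin} with $\alpha=a(V)$ and
\[
p=\bar a_2\,\p_x^3u^\delta+\bar b_2,\qquad q=\bar a_1\,\p_x^3u^\delta+\bar b_1,\qquad f=-(\bar a_0\,\p_x^3u^\delta+\bar b_0)\,w.
\]
Condition \eqref{struct} holds for the vector $(V,V^\delta)$, with $H=(0,\dots,0,\bar a_2/a)$ and $\beta=\bar b_2\le0$. By \eqref{low} and \eqref{unif}, the quantity \eqref{size} is bounded and $|f|\le c|w|$, uniformly in $\delta$. So \eqref{energy} with $\chi\equiv1$ and Gronwall's inequality give
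\[
\sup_{0\le t\le T_1}\|(u-u^\delta)(t)\|_2\le c\,\|u_0-u_0^\delta\|_2\longrightarrow0.
\]
By weak lower semicontinuity of the norms involved, $u$ satisfies \eqref{unif} and \eqref{est} on $[0,T_1]$. In particular, the last assertion of the theorem holds.

Finally, take $N=M$. Since \eqref{est} controls at time $T_1$ the same quantity $A$ that was assumed finite at time zero, the argument can be restarted there. Steps of length $\tau(M)$ cover $[0,T]$, and the proof is complete. \qed

\vspace{3mm}
\noindent\underline{\bf Proof of Theorem A3.}
\vspace{3mm}

Taking $\tau(\|u_0\|_{7,2})$ as the local existence time $T$, we may use $M=K(\|u_0\|_{7,2})$ in Theorem \ref{main}. What follows applies equally to any other time interval on which the local theory bounds $\|u(t)\|_{7,2}$ in terms of the datum, such as the one constructed in \cite{LPS}.

For $m<j\le n$, apply \eqref{est} with $j$ in place of $n$. Here $A\le\|\p_x^ju_0\|_{L^2((x_0,\infty))}^2$, and $\chi_j\ge(1-e^{-\epsilon})^{2j+3}$ on $[\epsilon,\infty)$. This gives \eqref{lps1}.

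On the region of integration in \eqref{lps2} we have $\epsilon\le x-x_0+vt\le R+2vT$, and therefore
\[
\chi_n'(x-x_0+vt)\ge(1-e^{-\epsilon})^{2n+2}\,e^{-R-2vT}.
\]
Hence \eqref{lps2} also follows from \eqref{est}. \qed

\end{document}
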